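# Classification of the phase separated states of a polarized Fermi gas with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which phases can coexist in the zero temperature mean field theory of a three dimensional polarized Fermi gas with Rashba spin-orbit coupling. Over all scattering lengths, chemical potentials and nonzero spin-orbit couplings, exactly five pairs of phases occur. The normal phase is never involved, and two gapped superfluids never coexist. Every phase separated state therefore contains a superfluid with Weyl nodes, and its components differ in Chern number over a window of momenta. The proof is analytic and rests on an inequality for the third derivative of the quasi-particle energy with respect to the order parameter. A version of this inequality holds for arbitrary spin-orbit coupling.

---

Synthetic spin-orbit coupling (SOC) is available for both bosonic and fermionic atoms [1,2]. In an attractive Fermi gas, Rashba SOC and a Zeeman field can turn the gapped superfluid (SF) into a gapless superfluid with two Weyl nodes (GP1) or four (GP2) [3,4]. The Zeeman field also drives first order transitions. A search for the topological phases must therefore take account of which phases can separate from one another.

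Yi and Guo [5] studied this question by minimizing the thermodynamic potential numerically. At unitarity they reported three phase separated states: N+SF, where N is the normal phase, GP2+SF and GP2+GP2. Further phase diagrams have been computed in Refs. [4,6–8], and the order of the transition under SOC is still being studied [9]. It is also known that SOC restores a Cooper instability of the polarized normal state [7,8,10]. Calculations at selected parameters, however, cannot show that a list of coexisting phases is complete. Symmetry does not decide the matter either, since in two dimensions two gapped superfluids of the same symmetry are found to coexist [7]. The rigorous results that we know of, including the recent proof of a first order transition by Lemm and Roos, concern gases without SOC [11,12].

In this paper, we derive the complete list for the model of Ref. [5] throughout the BCS-BEC crossover. We prove that the state N+SF does not occur at nonzero SOC, and that SF+SF does not occur either. We then prove that all five remaining combinations do occur, including GP1+GP1 and GP1+GP2. As in Ref. [5], we use zero temperature mean field theory with pairing at zero total momentum. Fluctuations and Fulde-Ferrell-Larkin-Ovchinnikov states are not included. No further approximation is made.

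We use units with $\hbar^2/2m=1$ and consider

$$
H-\mu N=\sum_{\mathbf k}a^\dagger_{\mathbf k}\big[\xi+\alpha(k_x\sigma_x+k_y\sigma_y)-b\sigma_z\big]a_{\mathbf k}
+\frac{U}{\mathcal V}\sum_{\mathbf k,\mathbf k'}a^\dagger_{\mathbf k\uparrow}a^\dagger_{-\mathbf k\downarrow}a_{-\mathbf k'\downarrow}a_{\mathbf k'\uparrow}.
\tag{1}
$$

Here $\xi=k^2-\mu$, $\alpha$ is the SOC strength, and $b=(\mu_\uparrow-\mu_\downarrow)/2>0$ is the quantity $h/2$ of Ref. [5]. The coupling is renormalized by $1/U=\gamma-\int_{\mathbf k}1/(2k^2)$, where $\gamma=1/(8\pi a_s)$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. We take the order parameter $\Delta\ge0$ and write $s=\Delta^2$ and $g=\alpha k_\perp$. The thermodynamic potential is [5]

$$
\frac{\Omega}{\mathcal V}=F(s)-\gamma s,\qquad
F(s)=\int_{\mathbf k}\Big(\xi-W+\frac{s}{2k^2}\Big),\qquad W=\frac{E_++E_-}{2},
\tag{2}
$$

with $E_\pm^2=\xi^2+g^2+s+b^2\pm2\sqrt{(b^2+g^2)\xi^2+b^2s}$.

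For $\alpha,s>0$, the nodes lie at $k_\perp=0$ and $(k_z^2-\mu)^2+s=b^2$. Define

$$
s_*=\begin{cases}b^2,&\mu\ge0,\\ \max(b^2-\mu^2,0),&\mu<0.\end{cases}
\tag{3}
$$

A state with $s>0$ is SF if $s\ge s_*$. It is GP1 if $s<b^2-\mu^2$, and GP2 if $\mu>0$ and $b^2-\mu^2\le s<b^2$. With this convention the gap closing point $s=s_*$ belongs to SF.

Two states $s_1<s_2$ coexist if both are global minima of Eq. (2) at the same parameters. Their mixtures are the phase separated states. A critical end point is a limit of such pairs in which $s_1$ and $s_2$ merge. Our main result consists of three statements for $\alpha>0$.

> **(i)** Any two coexisting states satisfy $0<s_1<s_*$. In particular, coexistence requires $\mu>-b$.
>
> **(ii)** No critical end point lies in SF, including its boundary with the gapless phases.
>
> **(iii)** Each of the five pairs allowed by (i) occurs on a nonempty open set of $(\mu/b,\alpha/\sqrt b)$, at a scattering length that depends on these parameters.

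The proof locates the five pairs as in the table below, where $\alpha_*(\mu)$ is a finite positive coupling defined later. The listed conditions are sufficient, but need not be necessary.

| Coexisting phases | Chemical potential | SOC strength |
|---|---|---|
| GP1+SF | small $\mu\ge0$ | small |
| GP2+SF | any $\mu\ge b$ | small |
| GP1+GP1 | small $\mu\ge0$ | just above $\alpha_*(0)$ |
| GP1+GP2 | small $\mu>0$ | just above $\alpha_*(\mu)$ |
| GP2+GP2 | any $\mu\ge b$ | just above $\alpha_*(\mu)$ |

We begin by putting $W$ in a convenient form. Let

$$
\delta=s+\xi^2-b^2,\quad t=\delta+g^2,\quad C=g^2(b^2-\xi^2),\quad r=E_+E_-,\quad p=\frac{t+r}{2}.
$$

The spectrum gives

$$
r^2=t^2+4C=(\delta-g^2)^2+4g^2s,\qquad W^2=b^2+p,\qquad C=p(r-p).
\tag{4}
$$

Note that $p\ge0$, because $t>0$ whenever $C<0$. Using $\partial_sr=t/r$ and $\partial_sp=p/r$, we obtain

$$
\begin{aligned}
W_s&=\frac{p}{2rW},\qquad W_{ss}=\frac{C}{r^3W}-\frac{p^2}{4r^2W^3},\\
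W_{sss}&=-\frac{3Ct}{r^5W}-\frac{3Cp}{2r^4W^3}+\frac{3p^3}{8r^3W^5}.
\end{aligned}
\tag{5}
$$

These formulas control the regularity of $F$. At large $k$, the integrand of Eq. (2) vanishes for $s=0$, and its first three $s$ derivatives are $O(k^{-4})$ uniformly for bounded parameters. Hence $F$ is jointly continuous in $\mu$ and $s,b,\alpha\ge0$. Rescaling $\mathbf k$ by $s^{1/4}$ then gives

$$
\lim_{s\to\infty}s^{-5/4}F(s)=\int_{\mathbf k}\Big(k^2+\frac1{2k^2}-\sqrt{k^4+1}\Big)>0,
\tag{6}
$$

uniformly for bounded $\mu$ and $\alpha$. In particular, global minima exist.

For $s,\alpha>0$, the derivatives $F',F'',F'''$ exist and are jointly continuous in spite of the nodes. To see this, restrict $\mathbf k$ to a ball and the parameters to a compact set. Equation (4) shows that $g,t,p=O(r)$ and $C=O(r^2)$, so all three expressions in Eq. (5) are $O(r^{-2})$. It also shows that

$$
r^{-21/10}\le \text{const}\times|\delta-g^2|^{-1/5}\,k_\perp^{-19/10}.
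$$

At fixed $k_\perp$, the quantity $\delta-g^2$ is a monic quartic polynomial in $k_z$. Hölder's inequality, applied to its four linear factors, bounds the $k_z$ integral uniformly, and the transverse integral converges. Thus $r^{-2}$ is bounded in $L^{21/20}$ and is uniformly integrable. By the theorems of Vitali and Fubini, we may differentiate three times under the integral, with continuous results.

The normal phase is removed by the Cooper instability noted in Refs. [7,8,10]. Let $\mu>-b$. At $s=0$ we have $r=|\xi^2-g^2-b^2|$ and $p\ge g^2$. For every small $k_\perp\ne0$, this $r$ has a real zero in $k_z$, so $\int W_s\,dk_z$ diverges there. Since $W_s\ge0$, Fatou's lemma gives

$$
F'(s)\to-\infty\quad\text{as } s\to0\qquad(\mu>-b).
\tag{7}
$$

Thus $s=0$ is never a minimum. If instead $\mu\le-b$, then $C\le0$ for all $\mathbf k$. Equation (5) gives $F''>0$, and the minimum is unique.

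To exclude two gapped phases, we use the third derivative. We will show that, for $g,\Delta>0$,

$$
\delta\ge0\ \text{ and }\ (b^2-s)g^2\le s\delta\quad\Longrightarrow\quad \frac{\partial^3W}{\partial\Delta^3}\le0 .
\tag{8}
$$

In words, the pair amplitude $\partial W/\partial\Delta$ is concave in the pairing field. This is analogous to the Griffiths-Hurst-Sherman inequality for a ferromagnet [13].

By homogeneity we may set $\Delta=1$ after differentiating. Since $\partial_\Delta^3W=8\Delta^3W_{sss}+12\Delta W_{ss}$, Eqs. (4) and (5) yield

$$
\frac{\partial^3W}{\partial\Delta^3}=-\frac{3p}{rW}\,G,\qquad
G=\chi\Big(1-\frac{2t}{r^2}\Big)+\lambda(1-\lambda-\chi),
\tag{9}
$$

where $\chi=4(p-r)/r^2$ and $\lambda=p/(rW^2)$. There are three cases.

First, suppose $\xi^2\le b^2$ and $g^2\le\delta$. Then $\delta\le1$ and $t\le p\le r$, so $W^2\ge b^2+t\ge1$. It follows that $\chi\le0$ and $0\le\lambda\le1$. Moreover $r^2-2t=(\delta-g^2)(\delta-g^2-2)\le0$. Both terms of $G$ are therefore nonnegative.

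Second, suppose $\xi^2\le b^2$ and $g^2>\delta$. Put

$$
c=\sqrt{b^2-\xi^2},\quad u_\pm=\Delta\pm c\ge0,\quad \rho_\pm=\sqrt{u_\pm^2+g^2},\quad S=\frac{\rho_++\rho_-}{2}.
$$

Then $\rho_+\rho_-=r$, $S^2=p+c^2$ and $W^2=S^2+\xi^2$. With dots denoting $\Delta$ derivatives, we have $\dot S\ge0$ and

$$
\begin{aligned}
\dddot W&=\frac{S\dddot S}{W}+\frac{3\xi^2\dot S\ddot S}{W^3}-\frac{3\xi^2S\dot S^3}{W^5}\\
&\le-\frac{3g^2S}{2W}\sum_\pm\frac1{\rho_\pm^3}\Big(\frac{u_\pm}{\rho_\pm^2}-\frac{\xi^2}{W^2}\frac{\dot S}{S}\Big).
\end{aligned}
\tag{10}
$$

At $\Delta=1$ we have $u_++u_-=2$, $u_+u_-=\delta$, $(p-g^2)S^2=p$ and $S^2\ge t+c^2=1+g^2$. Together with the hypothesis of Eq. (8), these give

$$
\begin{gathered}
\delta\rho_\pm^2=u_\pm(\delta u_\pm+g^2u_\mp)\le2g^2u_\pm,\\
\frac{\dot S}{S}=\frac{p}{rS^2}=\frac{r+\delta-g^2}{2r}\le\frac12,\\
\xi^2g^2=(\delta+b^2-1)g^2\le\delta(1+g^2)\le\delta W^2 .
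\end{gathered}
$$

In each bracket of Eq. (10), the first term is thus at least $\delta/(2g^2)$, and the subtracted term is at most $\delta/(2g^2)$. Hence $\dddot W\le0$.

Third, suppose $\xi^2>b^2$. Now put

$$
c=\sqrt{\xi^2-b^2},\quad r_\pm=\sqrt{s+(c\pm g)^2},\quad S=\frac{r_++r_-}2,\quad w=\frac{r_+-r_-}2 .
\tag{11}
$$

Then $p=S^2$, $r=S^2-w^2$, $t=S^2+w^2$ and $Sw=cg$. At $s=1$ the hypothesis reads $b^2g^2\le t$, and $r^2=(1+g^2-c^2)^2+4c^2\ge4c^2$. Therefore

$$
4w^2b^2\le\frac{r^2t}{S^2}=\frac{(S^2-w^2)(S^4-w^4)}{S^2}\le S^2(S-w)(S+3w).
$$

Adding $4w^2S^2$ to both sides gives $j^2\le\kappa$, where $j=2w/(S+w)$ and $\kappa=S^2/W^2<1$.

Let $x=1/r_+$ and $z=1/r_-$, so that $x\le z\le1$ and $j=1-x/z$. In these variables $\chi=(z-x)^2$, $2t/r^2=x^2+z^2$ and $\lambda=\kappa xz$. Using $1\ge z^2$ in both terms of $G$, we find

$$
G\ge x^2z^2\big[\kappa(1+j-\kappa)-j^2\big].
$$

If $j\ge\kappa$, the bracket is at least $\kappa-j^2\ge0$. If $j<\kappa$, we write it as $\kappa(1-\kappa)+j(\kappa-j)\ge0$. This completes the proof of Eq. (8).

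The hypothesis of Eq. (8) can fail when $\mu<0$ and the SOC is strong. For that regime we need a lower bound on $F''$. From here on we take $b$ as the unit of energy, so that $b=1$, and assume $\mu>-1$.

For $\xi>1$, compare $W_{ss}$ in Eq. (5) with the same formula for $S=\sqrt p$. Since $r_-\le S\le W=\sqrt{1+S^2}$,

$$
-W_{ss}\ge-\frac{S^3}{W^3}S_{ss}=\frac{S^3}{8W^3}\big(r_+^{-3}+r_-^{-3}\big)\ge\frac{1}{8(1+s+\varepsilon^2)^{3/2}},
\tag{12}
$$

where $\varepsilon=c-g$. Write $\int_{\mathbf k}=(4\pi^2)^{-1}\int_0^\infty dk_z\int_0^\infty dy$ with $y=k_\perp^2$, and fix $k_z$. As $y$ runs through the region $\xi>1$, $c$ increases from some $c_0\ge0$ to infinity. Meanwhile $\varepsilon$ starts at or below $c_0$ and tends to infinity. Wherever $\varepsilon>0$,

$$
\frac{d\varepsilon}{dy}\le\frac{\sqrt{1+c^2}}{c}\le\frac{\sqrt{1+\varepsilon^2}}{\varepsilon}.
$$

Hence $\int f(\varepsilon)\,dy\ge\int_{c_0}^\infty f(\varepsilon)\,\varepsilon\,d\varepsilon/\sqrt{1+\varepsilon^2}$ for any $f\ge0$. The integral of the right side of Eq. (12) is therefore at least its value at $g=0$.

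The region $\xi<-1$ contributes nonnegatively to $F''$. For $|\xi|<1$ we use $W_{ss}\le C/r^3$. Altogether,

$$
32\pi^2F''(s)\ge L-R,\qquad L=\int_1^\infty\frac{\sqrt{\xi+\mu}\;d\xi}{(\xi^2+s)^{3/2}},\qquad R=32\pi^2\int_{\mathbf k,\,|\xi|<1}\frac{C}{r^3}.
\tag{13}
$$

Equation (4) gives both $r^2\ge4C$ and $r^2\ge4g^2s$. Since $4\pi^2\int_{\mathbf k}f(\xi)/g=\frac{\pi}{2\alpha}\int_{-\mu}^\infty f(\xi)\,d\xi$, we obtain

$$
R\le\frac{\pi^2}{2\alpha},\qquad\text{and}\qquad R\le\frac{\pi(1-\nu)^2(2+\nu)}{6\alpha s^{3/2}}\quad\text{if } \mu=-\nu\in(-1,0).
\tag{14}
$$

We can now establish the following property of the whole gapped region:

$$
\text{for every } s\ge s_*,\qquad F''(s)>0\quad\text{or}\quad\frac{d}{ds}\big[s^{3/2}F''(s)\big]>0 .
\tag{15}
$$

The derivative in Eq. (15) equals $-\frac18\int_{\mathbf k}\partial_\Delta^3W$. It is positive whenever the hypothesis of Eq. (8) holds for all $\mathbf k$. The inequality is strict because $\partial_\Delta^3W\to-3\xi^2\Delta/W^5<0$ as $g\to0$ at $\xi>1$. The hypothesis always holds when $s\ge1$.

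It remains to treat $\mu=-\nu\in(-1,0)$ with $s_*=1-\nu^2\le s<1$. Here $\delta\ge\xi^2-\nu^2\ge2\nu k^2$ and $(1-s)g^2\le\nu^2\alpha^2k^2$. The hypothesis of Eq. (8) thus holds for all $\mathbf k$ if $\nu\alpha^2\le2s$.

If $\nu\alpha^2>2s$, we show that $L>R$. With $n=1+\nu$, Eq. (14) and $\alpha^2>2s_*/\nu$ give

$$
\Big(\frac{s}{s_*}\Big)^{3/2}R\le\frac\pi6\sqrt{\frac{(n^2-1)(n+1)}{2n^4}}\le\frac\pi6\sqrt{\frac{n^2-1}{n^3}}\le\frac\pi6\sqrt{\frac{2}{3\sqrt3}}<0.104\,\pi .
$$

To bound $L$, note that

$$
(\xi-\nu)(\xi^2-s_*)-(\xi-1)(\xi^2+s_*)=(1-\nu)(\xi-1-\nu)^2\ge0 .
$$

Also $(\xi^2-s_*)(\xi^2+s_*)^2\le\frac{32}{27}\xi^6$ and $\xi^2+s\le(s/s_*)(\xi^2+s_*)$. These three inequalities imply

$$
\Big(\frac{s}{s_*}\Big)^{3/2}L\ge\sqrt{\frac{27}{32}}\int_1^\infty\frac{\sqrt{\xi-1}}{\xi^3}\,d\xi=\frac\pi8\sqrt{\frac{27}{32}}>0.114\,\pi .
$$

Thus $F''>0$, and Eq. (15) is proved.

Statements (i) and (ii) follow. For $\mu\le-1$ they are consequences of $F''>0$, so let $\mu>-1$. If $s_1\ge s_*$ is a local minimum, then $F''(s_1)\ge0$. By Eq. (15), the function $s^{3/2}F''$ has positive slope wherever it is nonpositive, so $F''>0$ for all $s>s_1$. There is then no stationary point above $s_1$. Together with Eq. (7), this proves (i). It also shows that the gap equation has at most one locally stable SF solution.

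For (ii), observe that $F'-\gamma$ vanishes at two coexisting minima and at a point between them. Both $F''$ and $F'''$ therefore have zeros in $[s_1,s_2]$. By joint continuity, $F''=F'''=0$ at a critical end point. Equation (15) forbids this for $s\ge s_*$.

We next prove (iii). Take $\mu\ge0$, so that $s_*=1$. Call a value of $s$ *skipped* if $F(s)$ lies strictly above a chord of $F$ joining points on either side of $s$. This is an open condition in $(s,\mu,\alpha)$, also at $\alpha=0$. By Eq. (6) and the common tangent construction, the ends of each maximal interval of skipped values are coexisting states. The slope of the tangent is $\gamma$, which fixes the scattering length.

At $\alpha=0$ the value $s=1$ is skipped. Indeed, $W=\max(1,\sqrt{\xi^2+s})$ there, so

$$
F(s)=F_0(s)-\int_{\mathbf k}\max\big(1-\sqrt{\xi^2+s},\,0\big),
$$

where the unpolarized potential $F_0$ is smooth near $s=1$. The integral vanishes for $s\ge1$. For $s=1-\epsilon$, the shell $0<\xi<\sqrt\epsilon/2$ has volume at least of order $\epsilon^{3/4}$, and the integrand on it is at least $3\epsilon/8$. Hence, for some $A>0$ and small $\epsilon$,

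$$
F(1-\epsilon)+F(1+\epsilon)-2F(1)\le O(\epsilon^2)-A\epsilon^{7/4}<0 .
\tag{16}
$$

By openness, a neighborhood of $s=1$ is still skipped for small $\alpha>0$, uniformly for bounded $\mu\ge0$. For $\mu\ge1$ this gives GP2+SF. For small $\mu$ the neighborhood contains $1-\mu^2$, which gives GP1+SF.

To obtain the other three pairs, we follow the coexistence until the gapped component is lost. Let $K$ be the set of $(\mu,\alpha)$, with $\mu\ge0$ and $\alpha>0$, for which some $\gamma$ admits coexisting states $s_1<s_2$ with $s_1\le1\le s_2$. We have just seen that $K$ contains all small $\alpha$.

The set $K$ is bounded in $\alpha$. For $s\le1$, Eq. (13) gives $L\ge1/(3\sqrt2)$, so the first bound of Eq. (14) makes $F''$ positive on $(0,1]$ when $\alpha\ge21$. Equation (15) extends this to all $s>0$. The constant is crude, and only its finiteness matters here.

The set $K$ is also closed within $\alpha>0$. Consider a convergent sequence in $K$. The inequality $F(s_1)-\gamma s_1\le F(2)-2\gamma$ bounds $\gamma$ from above. Then $F(s_2)-\gamma s_2\le F(0)$ and Eq. (6) bound $s_2$ from above and $\gamma$ from below. A subsequence converges to global minima with $s_1\le1\le s_2$, and these are distinct by (ii). We can therefore define

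$$
\alpha_*(\mu)=\max\{\alpha:(\mu,\alpha)\in K\}.
\tag{17}
$$

For bounded $\mu$, this coupling stays in a compact subset of $(0,\infty)$.

At $\alpha=\alpha_*$ the value $s=1$ is not skipped, since openness would otherwise contradict maximality. As it lies in $[s_1,s_2]$, it is itself a global minimum. Statement (i) then gives $s_1<s_2=1$.

Furthermore, there is an $\eta>0$, uniform for bounded $\mu$, such that no global minimum at these parameters lies in $(1-\eta,1)$. Otherwise a subsequence would produce a critical end point at $s=1$, contrary to (ii). Every $\bar s\in(1-\eta,1)$ thus lies strictly above the chord from $s_1$ to $1$, and is skipped at $\alpha_*$.

Fix such an $\bar s$ and increase $\alpha$ slightly. The value $\bar s$ remains skipped, but $(\mu,\alpha)$ is no longer in $K$. The coexisting states on either side of $\bar s$ must therefore satisfy

$$
0<s_1<\bar s<s_2<1 .
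\tag{18}
$$

Two gapless superfluids thus coexist, at suitable $\alpha$ and $a_s$, for every $\mu\ge0$. For $\mu\ge1$ both are GP2. For $\mu=0$ both are GP1. For $0<\mu<\sqrt\eta$ we may choose $\bar s=1-\mu^2$, and then one is GP1 and the other is GP2.

Being skipped and lying outside $K$ are open conditions, so GP2+GP2 and GP1+GP2 occur on open sets. Near the GP1+GP1 point just found at $\mu=0$, the value $s_2$ stays bounded away from $1$, since a limit would otherwise place that point in $K$. Hence $s_2<1-\mu^2$ for small $\mu>0$, and GP1+GP1 also occurs on an open set. This proves (iii).

The classification has a topological consequence. Each plane of fixed $k_z$ is a two dimensional Rashba superfluid. Its Chern number has magnitude one if $s+(k_z^2-\mu)^2<1$, and vanishes if the inequality is reversed [14,15]. Two coexisting phases therefore have different Chern numbers whenever

$$
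s_1<1-(k_z^2-\mu)^2<s_2 .
\tag{19}
$$

The middle expression takes every value up to $s_*$, so by (i) this window is never empty. According to the usual bulk-boundary correspondence [15], an interface parallel to the $z$ axis then carries chiral Majorana modes in this window. Majorana states at interfaces generated by phase separation have been discussed in another model [16]. In the present gas, every first order interface has the required change of topology.

In a trap, the local density approximation replaces $\mu$ by $\mu-V(\mathbf r)$, and a jump of the order parameter marks a point of coexistence. By (i), every such jump has a GP1 or GP2 region on its weakly paired side, and no jump occurs where the local chemical potential is below $-b$. A discontinuity between two gapped shells, as found in two dimensions [7], is impossible. The order parameter on the weakly paired side can be extremely small at weak SOC [7], which presumably explains why that component appeared normal in the numerical minimization of Ref. [5].

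Finally, we show that the exclusion of two strongly paired phases does not depend on the Rashba form. Consider any system with finitely many orbitals and a uniform singlet pairing field. Write its single particle Hamiltonian as $h_0+B$, with $h_0$ even and $B$ odd under time reversal. The term $h_0$ may contain arbitrary SOC, lattice potentials and disorder. The Bogoliubov-de Gennes matrix is $\mathcal H=h_0\tau_z+B+\Delta\tau_x$. Up to a constant, $\Omega=\mathcal E/2+\mathcal V\Delta^2/|U|$, where $\mathcal E$ is the sum of the negative eigenvalues of $\mathcal H$.

For $\Delta>\|B\|$, the matrix $M=\{\mathcal H,\tau_x\}=2(\Delta+B\tau_x)$ is positive definite, so $\mathcal H$ has no zero mode. Let $\mathcal H_\pm$, $M_\pm$ and $T_\pm$ be the diagonal blocks of $\mathcal H$, $M$ and $\tau_x$ on the positive and negative energy subspaces. As in Lyapunov's inertia argument [17], the equations $\{\mathcal H_\pm,T_\pm\}=M_\pm$ give

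$$
\pm T_\pm=\int_0^\infty e^{-u|\mathcal H_\pm|}M_\pm e^{-u|\mathcal H_\pm|}\,du>0 .
$$

Define $X_{il}=(\tau_x)_{il}/(E_i-E_l)$ for eigenstates with $E_i>0>E_l$. Third order perturbation theory for the filled negative energy states gives the exact derivative

$$
\frac{d^3\mathcal E}{d\Delta^3}=6\,\mathrm{Tr}\big(X^\dagger T_+X\big)-6\,\mathrm{Tr}\big(XT_-X^\dagger\big)\ge0 .
\tag{20}
$$

Thus $d\Omega/d\Delta$ is convex and analytic for $\Delta>\|B\|$. Two local minima in this range would give it three zeros. It would then vanish identically, contradicting the quadratic growth of $\Omega$. Hence at most one local minimum has $\Delta>\|B\|$.

This threshold cannot be lowered in general. Take $h_0=0$, with $B=b\sigma_z$ on a fraction $\epsilon$ of the orbitals and $B=0$ on the rest. The quasi-particle energy per orbital is $-(1-\epsilon)\Delta-\epsilon\max(\Delta,b)$. For a suitable $U$ there are degenerate minima at $\Delta=2b(1-\epsilon)/(2-\epsilon)$ and $\Delta=2b/(2-\epsilon)$, and both tend to $\|B\|=b$ as $\epsilon\to0$.

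In summary, we have shown that the coexisting pairs of the three dimensional mean field Rashba gas are exactly GP1+SF, GP2+SF, GP1+GP1, GP1+GP2 and GP2+GP2. A Weyl superfluid is present in every phase separated state, and no first order line can end at a critical point in the gapped phase. The exclusions hold at every scattering length. The existence proof does not determine the range of scattering lengths belonging to each pair, nor whether three phases can coexist at once.
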